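\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmw}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{corw}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\Mod}{\operatorname{Mod}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\thick}{\operatorname{thick}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
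\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\uM}{\underline{\M}}
\newcommand{\oM}{\overline{\M}}
\newcommand{\Omegab}{\overline{\Omega}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\begin{document}

\title[Quotients by cluster tilting subcategories as extended hearts]{Quotients of exact categories by cluster tilting subcategories as extended hearts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which categories are quotients of an exact category by a $(d+1)$-cluster tilting subcategory: they are exactly the $d$-extended hearts of t-structures on algebraic triangulated categories. In particular, every small abelian category is the quotient of an exact category by a $2$-cluster tilting subcategory. We also extend the two equivalences of Demonet and Liu to $(d+1)$-rigid subcategories. When there are enough projectives, this describes the whole quotient as an extended module category.
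\end{abstract}

\keywords{exact category, quotient, cluster tilting, abelian category, extended heart, dg category}

\maketitle

\section{Introduction}

Factoring out a $2$-cluster tilting subcategory produces an abelian category. This was shown by Koenig and Zhu \cite{KZ} for triangulated categories, and by Demonet and Liu \cite{DL} for exact categories with enough projectives and injectives. The purpose of this article is to describe the quotient of an arbitrary exact category by a cluster tilting subcategory of arbitrary degree, and to find all the categories obtained in this way.

Let $\M$ be a rigid subcategory of an exact category $\B$ with enough projectives and injectives. Write $\M_L$ (resp.\ $\M_R$) for the kernels of deflations (resp.\ cokernels of inflations) between objects of $\M$. The main theorem of \cite{DL} consists of two equivalences
$$\M_L/[\M]\simeq\mod\uM\quad\text{and}\quad\M_R/[\Omegab\M]\simeq\mod\oM,$$
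valid when $\M$ contains the projectives and the injectives respectively. If $\M$ is $(d+1)$-cluster tilting, the first one describes $\B/[\M]$ for $d=1$, but only a subcategory of it for $d\geq2$.

The case $d=1$ has since been extended to extriangulated categories \cite{LN,ZZ}. For $d\geq 2$, the closest result is due to Mochizuki \cite{Mo}. It says that the quotient of an algebraic \emph{triangulated} category by a $(d+1)$-cluster tilting subcategory is enhanced by an abelian $d$-truncated dg category, and is a $d$-extended module category. In terms of exact categories, this is the Frobenius case. See \cite{MNO} for triangulated categories without enhancement, and \cite{ZhZ} for the nilpotency of the suspension of the quotient in the extriangulated case.

Fix an integer $d\geq1$. Let $\M^d_L$ (resp.\ $\M^d_R$) consist of the objects $X$ having an exact sequence
$$0\to X\to M^0\to\cdots\to M^d\to0\quad(\text{resp. }0\to M_d\to\cdots\to M_0\to X\to0)$$
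whose other terms are in $\M$. Let $\Omegab^d\M$ consist of the $d$-th cosyzygies of objects of $\M$. The categories $\uM$ and $\oM$ have natural dg enhancements $\uM_\dg$ and $\oM_\dg$, and $\mod_d$ denotes the category of finitely presented $d$-extended modules (see \S\ref{ss:dg}). Our first result (Theorem \ref{thm:rigid}) gives back the theorem of Demonet and Liu when $d=1$.

\begin{thmw}
Let $\M$ be a $(d+1)$-rigid subcategory of an exact category $\B$.
\begin{enumerate}
\item If $\B$ has enough projectives and they lie in $\M$, then $\M_L^d/[\M]\simeq\mod_d\uM_\dg$.
\item If $\B$ has enough injectives and they lie in $\M$, then $\M_R^d/[\Omegab^d\M]\simeq\mod_d\oM_\dg$.
\end{enumerate}
\end{thmw}

If $\M$ is $(d+1)$-cluster tilting, then $\M^d_L=\B$, so (1) describes the whole quotient. Without projectives, module categories have to be replaced by a larger class. The \emph{$d$-extended heart} of a t-structure is the subcategory of objects concentrated in $d$ given consecutive degrees. Our main result (Theorems \ref{thm:heart} and \ref{thm:real}) is the following classification.

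\begin{thmw}
For an essentially small category $\mathcal H$, the following are equivalent:
\begin{enumerate}
\item $\mathcal H\simeq\B/[\M]$ for a $(d+1)$-cluster tilting subcategory $\M$ of an exact category $\B$;
\item $\mathcal H$ is equivalent to the $d$-extended heart of a bounded t-structure on an algebraic triangulated category.
\end{enumerate}
\end{thmw}

No base field, finiteness condition or idempotent completeness is assumed. By \cite[Theorem 5.4]{Pl}, the categories in (2) are also the homotopy categories of abelian $d$-truncated dg categories. For $d=1$ we get:

\begin{corw}
An essentially small category is abelian if and only if it is equivalent to the quotient of an exact category by a $2$-cluster tilting subcategory.
\end{corw}

For instance, the category of coherent sheaves on any noetherian scheme is such a quotient. The triangulated situation is very different, since there the quotient always has enough projectives and is Gorenstein of dimension at most one \cite{KZ}.

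One can also require, as in \cite{DL}, that $\B$ has enough projectives and injectives. We show that $\mod\Lambda$ still occurs for every finite dimensional algebra $\Lambda$ (Proposition \ref{prop:fd}). On the other hand, there is an abelian category with enough projectives and injectives which does not occur (Proposition \ref{prop:counter}). We do not have an intrinsic description of this smaller class.

The implication (1)$\Rightarrow$(2) uses a higher analogue of Neeman's t-structure on acyclic complexes \cite{Ne}. The converse is proved in two steps. The first extracts an exact category from a Verdier quotient. It is modelled on the fundamental domains of Amiot, Guo and Iyama--Yang \cite{Am,Guo,IY} and on Wu's Higgs categories \cite{Wu}; compare also \cite{Kv2}, where $\M$ is prescribed instead of the quotient. The second step, which is the main new point, constructs the input of the first from an arbitrary t-structure by freely adjoining objects and morphisms to a dg category.

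Section 2 contains the background, Section 3 the proofs of the two theorems, and Section 4 the examples.

\section{Preliminaries}

Categories are essentially small, except for categories of all modules and their derived categories. Subcategories are full, additive and closed under isomorphisms. We write $[\M]$ for the ideal of morphisms factoring through $\M$. Complexes are graded cohomologically, and $\sigma_{\geq a}$ is the stupid truncation.

\subsection{Exact categories and cluster tilting subcategories}

Let $\B$ be an exact category \cite{Bu}, with Yoneda extension groups $\Ext^i_\B$, projectives $\mathcal P$ and injectives $\mathcal I$. A complex $C$ is \emph{acyclic}, or \emph{exact}, if it is obtained by splicing short exact sequences $0\to Z^i\to C^i\to Z^{i+1}\to0$. The cone of a morphism of acyclic complexes is acyclic \cite[\S10]{Bu}. The sequences defining $\M_L^d$ and $\M_R^d$ will be called \emph{coresolutions} and \emph{resolutions}.

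A subcategory $\M$ is \emph{$(d+1)$-rigid} if $\Ext^i_\B(\M,\M)=0$ for $1\le i\le d$. As in \cite{Ja}, it is \emph{$(d+1)$-cluster tilting} if every object has a right $\M$-approximation which is a deflation and a left $\M$-approximation which is an inflation, and
$$\M=\{X\mid\Ext^i_\B(\M,X)=0,\ 1\le i\le d\}=\{X\mid\Ext^i_\B(X,\M)=0,\ 1\le i\le d\}.$$
With enough projectives and injectives, this agrees with the definition in \cite{DL}. The next lemma is standard (compare \cite[Proposition 4.4]{Kv1}).

\begin{lem}\label{lem:basic}
Let $\M$ be $(d+1)$-rigid and $M\in\M$.
\begin{enumerate}
\item If $0\to X\to C^0\to C^1\to\cdots$ is exact with all $C^i\in\M$, there are natural isomorphisms $H^i\Hom(M,C)\simeq\Ext^i_\B(M,X)$ for $1\le i\le d$.
\item Coresolutions remain exact under $\Hom(-,M)$, and resolutions under $\Hom(M,-)$.
\item $\M$ is $(d+1)$-cluster tilting if and only if it is closed under direct summands and $\B=\M_L^d=\M_R^d$.
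\end{enumerate}
\end{lem}

\begin{proof}
Dimension shifting gives $H^i\Hom(M,C)\simeq\Ext^1_\B(M,Z^{i-1})\simeq\Ext^i_\B(M,X)$, which is (1). In a coresolution, it gives $\Ext^1_\B(Z^i,M)\simeq\Ext_\B^{d-i+1}(M^d,M)=0$ for $1\le i\le d$. This and its dual prove (2).

Let $\M$ be $(d+1)$-cluster tilting and $X_0\in\B$. Choose short exact sequences $0\to X_{j+1}\to M_j\to X_j\to0$ given by right approximations. Then $\Ext^i_\B(M,X_d)\simeq\Ext^1_\B(M,X_{d-i+1})=0$ for $1\le i\le d$, so $X_d\in\M$. Thus $\B=\M^d_R$, and dually $\B=\M_L^d$. For the converse, the approximations exist by (2). If $\Ext^i_\B(\M,X)=0$ for $1\le i\le d$, then in a coresolution of $X$ we have $\Ext^1_\B(\M,Z^j)=0$ for $j<d$. By descending induction, all its short exact sequences split and $Z^j\in\M$. Hence $X\in\M$. The other orthogonality condition is dual.
\end{proof}

\subsection{t-structures and weight structures}\label{ss:tw}

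A triangulated category is \emph{algebraic} if it is the stable category of a Frobenius category or, equivalently, $H^0$ of a pretriangulated dg category. This property passes to triangulated subcategories and Verdier quotients \cite{Ke,Dr}. As usual, $\mathcal X*\mathcal Z$ consists of the middle terms of triangles $X\to Y\to Z\to X[1]$ with $X\in\mathcal X$ and $Z\in\mathcal Z$. We call $X$ the \emph{cocone} of $Y\to Z$.

For a t-structure on $\D$ with heart $\A$, we normalize the $d$-extended heart as
$$\D^{[1,d]}=\D^{\geq1}\cap\D^{\le d}=\A[-1]*\cdots*\A[-d].$$
We use two known facts. A triangulated category with a bounded t-structure is idempotent complete \cite{LC}. A subcategory $\A$ of a triangulated category such that
\begin{equation}\label{eq:bbd}
\Hom(\A,\A[i])=0\ \ (i<0),\qquad\A*\A\subseteq\A,\qquad\A*\A[1]\subseteq\A[1]*\A
\end{equation}
is the heart of a bounded t-structure on the triangulated subcategory it generates \cite[1.3.13--1.3.14]{BBD}.

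Let $\N$ be a subcategory of a triangulated category $\T$ with
\begin{equation}\label{eq:silt}
\T=\thick\N\quad\text{and}\quad\Hom(\N,\N[i])=0\ \ (i>0).
\end{equation}
Put
\begin{align*}
\T_{\le a}&=\{X\mid\Hom(\N,X[i])=0\text{ for }i>a\},\\
\T_{\geq a}&=\{X\mid\Hom(X,\N[-i])=0\text{ for }i<a\},
\end{align*}
and $\T_{[a,b]}=\T_{\geq a}\cap\T_{\le b}$. These subcategories form a weight structure (\cite[\S4.3]{Bo}, \cite[Proposition 2.8]{IY}). That is, $\Hom(\T_{\geq a},\T_{\le a-1})=0$ and $\T=\T_{\geq a}*\T_{\le a-1}$. Moreover $\T_{[0,0]}=\add\N$, the closure of $\N$ under direct summands. It follows that every $X\in\T_{\le0}$ has a right $\N$-approximation, and that the cocone of any such approximation lies in $\T_{\le0}$. Hence every morphism from $\T_{\geq0}$ to $\T_{\le0}$ factors through $\N$.

\subsection{Extended modules over (co-)stable dg categories}\label{ss:dg}

Let $\Gamma$ be a dg category with $H^0\Gamma$ additive and $H^i\Gamma=0$ for $i>0$. Its derived category has a standard t-structure, and we also write $\Gamma$ for the subcategory of representable modules. We define $\mod_d\Gamma$ as the subcategory of the objects $\tau^{>-d}C$ with $C\in\Gamma*\Gamma[1]*\cdots*\Gamma[d]$. Thus $\mod_1\Gamma\simeq\mod H^0\Gamma$ is the category of finitely presented modules. The following is well known; for finite dimensional algebras, see \cite{Gu}.

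\begin{lem}\label{lem:trunc}
The functor $\tau^{>-d}$ induces an equivalence $(\Gamma*\cdots*\Gamma[d])/[\Gamma[d]]\simeq\mod_d\Gamma$.
\end{lem}

\begin{proof}
The functor is dense and kills $\Gamma[d]$. For $C,C'\in\Gamma*\cdots*\Gamma[d]$, we have $\Hom(C,(\tau^{\le-d}C')[1])=0$. This gives an exact sequence
$$\Hom(C,\tau^{\le-d}C')\to\Hom(C,C')\to\Hom(\tau^{>-d}C,\tau^{>-d}C')\to0.$$
As $\Hom(\Gamma*\cdots*\Gamma[d-1],\tau^{\le-d}C')=0$, every element of the first group factors through $\Gamma[d]$.
\end{proof}

Assume that $\B$ has enough projectives and $\mathcal P\subseteq\M$. Any complex $N$ over $\M$ concentrated in degrees $[a,b]$ is a subcomplex of an acyclic complex $E(N)$ with terms $N^i\oplus P^i$, where $P^i\in\mathcal P$ and $P^i=0$ for $i\geq b$. Indeed, start with $Z^b=N^b$. Given $Z^{i+1}$, choose a deflation $P^i\to Z^{i+1}$ and let $Z^i$ be the kernel of the deflation $N^i\oplus P^i\to Z^{i+1}$.

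In the homotopy category $\mathsf K(\M)$, there are no nonzero morphisms from right bounded complexes of projectives to acyclic complexes. Hence $E:\mathsf K^b(\M)\to\mathsf K(\M)$ is a well defined triangle functor, and
\begin{equation}\label{eq:E}
\Hom(E(N'),E(N))\simeq\Hom(N',E(N)),\qquad E(\sigma_{\geq a}E(N))\simeq E(N).
\end{equation}
For $M\in\M$, the complex $E(M)$ is an augmented projective resolution of $M$. We let $\uM_\dg$ be the full dg category of complexes on these objects. By \eqref{eq:E}, it has no positive cohomology and $H^0\uM_\dg=\M/[\mathcal P]=\uM$.

Dually, assume that $\B$ has enough injectives and $\mathcal I\subseteq\M$. We get a functor $E'$, and the augmented injective resolutions $E'(M)$ form a dg category $\oM_\dg$ with $H^0\oM_\dg=\M/[\mathcal I]=\oM$. The subcategory $\Omegab^d\M$ consists of the objects $X$ having an exact sequence
$$0\to M\to I^0\to\cdots\to I^{d-1}\to X\to0\qquad(M\in\M,\ I^j\in\mathcal I).$$

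\section{Main results}

\subsection{Quotient categories of $\M_L^d$ and $\M^d_R$}

\begin{thm}\label{thm:rigid}
Let $\M$ be a $(d+1)$-rigid subcategory of an exact category $\B$.
\begin{enumerate}
\item If $\B$ has enough projectives and $\mathcal P\subseteq\M$, there is an equivalence $F:\M_L^d/[\M]\to\mod_d\uM_\dg$ with $H^{i-d}(FX)\simeq\Ext^i_\B(-,X)|_\M$ for $1\le i\le d$.
\item If $\B$ has enough injectives and $\mathcal I\subseteq\M$, there is an equivalence $\M_R^d/[\Omegab^d\M]\to\mod_d\oM_\dg$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $\Gamma=\uM_\dg$. By d\'evissage, $C\mapsto\Hom^\bullet(E(-),C)$ identifies the triangulated subcategory of $\mathsf K(\M)$ generated by $E(\M)$ with the one generated by $\Gamma$ in the derived category of $\Gamma$.

For $X\in\M_L^d$, choose a coresolution $N_X=(M^0\to\cdots\to M^d)$. By Lemma \ref{lem:basic}(2) and the usual comparison argument, $\Hom_{\mathsf K(\M)}(N_X,N_Y)\simeq\Hom_\B(X,Y)$. So $X\mapsto E(N_X)$ defines a functor
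$$G:\M_L^d/[\mathcal P]\to\Gamma[-d]*\cdots*\Gamma.$$

$\bullet$~\emph{$G$ is fully faithful.} The complex $E(N_Y)$ is obtained by splicing $N_Y$ with a projective resolution $\cdots\to P_0\to Y$. Chain maps $N_X\to E(N_Y)$ are the same as chain maps $N_X\to N_Y$, but homotopies have one more component $M^0\to P_0$. By \eqref{eq:E}, $\Hom(GX,GY)$ is therefore the quotient of $\Hom_\B(X,Y)$ by the composites $X\to M^0\to P_0\to Y$. Since $X\to M^0$ is a left $\M$-approximation, these composites are exactly the elements of $[\mathcal P](X,Y)$.

$\bullet$~\emph{$G$ is dense.} We show by descending induction on $a\le d$ that every object of $\Gamma[-d]*\cdots*\Gamma[-a]$ is of the form $E(N)$, with $N$ concentrated in degrees $[a,d]$. This is clear for $a=d$. For $a<d$, the object is the cone of a morphism $E(M)[-a-1]\to E(N')$, with $N'$ concentrated in degrees $[a+1,d]$. By \eqref{eq:E}, we may assume $N'=\sigma_{\geq a+1}E(N')$. Then the morphism is $E(f)$ for some $f:M[-a-1]\to N'$, and we take for $N$ the cone of $f$. Finally, for $a=0$, the complex $\sigma_{\geq0}E(N)$ is a coresolution of $X=Z^0(E(N))$, and $GX\simeq E(N)$.

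As $G$ sends $\M$ onto $\Gamma$, Lemma \ref{lem:trunc} shows that $FX=\tau^{>-d}(GX[d])$ is an equivalence. Its cohomology is given by \eqref{eq:E} and Lemma \ref{lem:basic}(1).

(2) Put $\Gamma=\oM_\dg$. The dual of $G$ is an equivalence $\M_R^d/[\mathcal I]\to\Gamma*\cdots*\Gamma[d]$, obtained by applying $E'$ to resolutions. It sends a $d$-th cosyzygy of $M\in\M$ to $E'(M)[d]$. Since $\mathcal I\subseteq\Omegab^d\M$, Lemma \ref{lem:trunc} applies again.
\end{proof}

\subsection{Case of $(d+1)$-cluster tilting subcategories}

In this subsection, $\M$ is a $(d+1)$-cluster tilting subcategory of an exact category $\B$. Theorem \ref{thm:rigid} and Lemma \ref{lem:basic}(3) give:

\begin{cor}\label{cor:ct}
If $\B$ has enough projectives, then $\B/[\M]\simeq\mod_d\uM_\dg$.
\end{cor}

We now drop the assumption on projectives. Let $\D_\M\subseteq\mathsf K^b(\M)$ consist of the objects isomorphic to a bounded acyclic complex with terms in $\M$. It is an algebraic triangulated category. Through the Yoneda embedding, we regard it as a subcategory of the derived category of $\Mod\M$, the category of contravariant additive functors from $\M$ to abelian groups. For $X\in\B$, splice a resolution and a coresolution of $X$ into an acyclic complex
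$$C(X)=(M_d\to\cdots\to M_0\to M^0\to\cdots\to M^d),$$
with $M^0$ in degree $0$.

\begin{thm}\label{thm:heart}
The standard t-structure restricts to a bounded t-structure on $\D_\M$, and $X\mapsto C(X)$ is an equivalence $\B/[\M]\simeq\D_\M^{[1,d]}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:basic}(2), $\Hom(M,C(X))$ has cohomology only in degrees $[1,d]$ for $M\in\M$.

$\bullet$~\emph{The t-structure restricts.} Let $C$ be a bounded acyclic complex over $\M$, and $X=Z^0(C)$. Splice the resolution of $X$ with $\sigma_{\geq0}C$ to get $C'\in\D_\M$. By Lemma \ref{lem:basic}(2), the identity of $\sigma_{\geq0}C$ extends to a chain map $C\to C'$, and $\Hom(M,C')$ is exact in degrees $\le0$ for all $M\in\M$. Hence $\tau^{\geq1}C\simeq C'$ lies in $\D_\M$. Boundedness is clear.

$\bullet$~\emph{Full faithfulness.} A chain map $C(X)\to C(Y)$ induces a morphism $f:X\to Y$ on $Z^0$, and every $f$ arises in this way by Lemma \ref{lem:basic}(2). If the chain map is null-homotopic, then $f$ is a composite
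$$X\to C(X)^0\xrightarrow{s}C(Y)^{-1}\to Y,$$
so it lies in $[\M]$. Conversely, every $f\in[\M](X,Y)$ has this form, because the outer arrows are approximations. After subtracting the null-homotopic map defined by $s$, we may assume $f=0$. The comparison argument, applied to each half of the complexes, then shows that the chain map is null-homotopic. Thus $X\mapsto C(X)$ is a well defined fully faithful functor on $\B/[\M]$.

$\bullet$~\emph{Density.} Suppose that the complex $C$ above lies in $\D_\M^{[1,d]}$, so that $C\simeq C'$. By Lemma \ref{lem:basic}(2), the identity of $X$ extends to a chain map $C(X)\to C'$. By Lemma \ref{lem:basic}(1), it induces isomorphisms on $H^i\Hom(M,-)$ for $1\le i\le d$. The other cohomology groups vanish on both sides, so $C(X)\simeq C$.
\end{proof}

\subsection{Exact categories from Verdier quotients}

From now on, put $m=d+2$.

\begin{prop}\label{prop:crit}
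Let $\T$ be an algebraic triangulated category and $\N$ a subcategory satisfying \eqref{eq:silt}. Let $\D\subseteq\T$ be a triangulated subcategory having a bounded t-structure with heart $\A$. Assume that, for all $N\in\N$ and $A\in\A$:
\begin{itemize}
\item[(R1)] $\Hom(N,A[i])=0$ for $i\neq0$, and $\Hom(A,N[i])=0$ for $i\neq m$;
\item[(R2)] every morphism $N\to A$ is a right $\N$-approximation $N\to A'$ followed by a monomorphism $A'\to A$ of $\A$;
\item[(R3)] every morphism $A\to N[m]$ is an epimorphism $A\to A'$ of $\A$ followed by a left $\N[m]$-approximation $A'\to N[m]$.
\end{itemize}
Then there is an exact category $\B$ with a $(d+1)$-cluster tilting subcategory $\M$ such that $\B/[\M]\simeq\D^{[1,d]}$.
\end{prop}

\begin{proof}
The hypotheses are self-dual: they hold in $\T^{\mathrm{op}}$ for the heart $\A[-m]$. By (R1),
\begin{gather}
\D^{\le a}\subseteq\T_{\le a},\qquad\D^{\geq a}\subseteq\T_{\geq a-m},\label{eq:incl}\\
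\Hom(\T_{\le a},\D^{\geq a+1})=0,\qquad\Hom(\D^{\le a},\T_{\geq a-m+1})=0.\label{eq:orth}
\end{gather}
The subcategory $\D$ is idempotent complete, hence thick. Let $\pi:\T\to\T/\D$ be the quotient functor. Taking essential images, put
$$\E=\pi\T_{\le0}\cap\pi\T_{\geq0}.$$

$\bullet$~\emph{Step 1: morphisms in $\T/\D$.} We claim that every $f:X\to D$ with $X\in\T_{\le0}$ and $D\in\D$ factors through a morphism $X\to D'$ with $D'\in\D^{\le0}$ and cocone in $\T_{\le0}$.

By \eqref{eq:orth}, we may assume $D\in\D^{\le0}$. Take a right $\N$-approximation $N\to X$, and factor $N\to X\to D\to H^0D$ through $A'\subseteq H^0D$ as in (R2). Let $D'$ be the cocone of $D\to(H^0D)/A'$. Then $D'\in\D^{\le0}$ and $H^0D'=A'$. The morphism $X\to(H^0D)/A'$ factors through the cone of $N\to X$, which lies in $\T_{\le-1}$, so it vanishes by \eqref{eq:orth}. Hence $f$ lifts to $X\to D'$. For $N'\in\N$, (R1) gives $\Hom(N',D')=\Hom(N',A')\subseteq\Hom(N',H^0D)$. Since $N\to A'$ is an approximation, $\Hom(N',X)\to\Hom(N',D')$ is surjective. This proves the claim.

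Thus every morphism $\pi X\to\pi Y$ is represented by a roof $X\leftarrow X'\to Y$ in which $X'\in\T_{\le0}$ and the cone $D'$ of $X'\to X$ lies in $\D^{\le0}$. Moreover, a morphism $X\to Y$ killed by $\pi$ factors through such a $D'$. If $Y\in\T_{\geq-d}$, then $\Hom(D',Y)=\Hom(D',Y[1])=0$ by \eqref{eq:orth}. After a shift, we obtain
\begin{equation}\label{eq:ff}
\Hom_\T(X,Y)\simeq\Hom_{\T/\D}(\pi X,\pi Y)\qquad(X\in\T_{\le a},\ Y\in\T_{\geq a-d}).
\end{equation}
Representing connecting morphisms by these roofs, we also see that $\pi\T_{\le0}$ is closed under extensions. Dually, so is $\pi\T_{\geq0}$, and hence so is $\E$.

$\bullet$~\emph{Step 2: $\E/[\pi\N]\simeq\D^{[1,d]}$.} Let $X\in\E$. By \eqref{eq:ff}, there is a triangle
\begin{equation}\label{eq:tri}
X'\to X''\to H_X\to X'[1]
\end{equation}
with $X'\in\T_{\le0}$, $X''\in\T_{\geq0}$, $H_X\in\D$ and $\pi X''\simeq X$. First replace $X'$ by the cocone of $X''\to\tau^{\geq1}H_X$. Then replace $X''$ by the cocone of $X''\to\tau^{\geq d+1}H_X$. By the octahedral axiom and \eqref{eq:incl}, we get a triangle of the same kind with $H_X\in\D^{[1,d]}$. Using \eqref{eq:incl} again, we find $X'\in\T_{[-d,0]}$ and $X''\in\T_{[0,d]}$. Conversely, since $\T=\T_{\geq0}*\T_{\le-1}$, every object of $\D^{[1,d]}$ occurs in such a triangle.

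Take such triangles for $X,Y\in\E$. We have $\Hom(X,Y)\simeq\Hom(X'',Y'')$ by \eqref{eq:ff}, and $\Hom(H_X,H_Y)\simeq\Hom(X'',H_Y)$ by \eqref{eq:orth}. So $X\mapsto H_X$ is a dense functor $\E\to\D^{[1,d]}$, independent of the choices up to isomorphism. It kills $\pi\N$. The exact sequence
$$\Hom(X'',Y')\to\Hom(X'',Y'')\to\Hom(X'',H_Y)\to\Hom(X'',Y'[1])=0$$
shows that it is full. Its kernel is $[\pi\N]$, since every morphism $X''\to Y'$ factors through $\N$. Note also that $H_X=0$ if and only if $X\in\pi(\add\N)$.

$\bullet$~\emph{Step 3: resolutions.} Let $X\simeq\pi X'$ lie in $\E$, with $X'\in\T_{[-j,0]}$ and $j\geq1$. The cocone $X_1$ of a right $\N$-approximation $N\to X'$ lies in $\T_{[1-j,0]}$. Moreover $\pi X_1$ is an extension of $\pi N$ by $X[-1]$, so it lies in $\pi\T_{\geq0}$. We get a triangle $\pi X_1\to\pi N\to X\to\pi X_1[1]$ whose first three terms are in $\E$. By Step 2 we can start with $j=d$, and after $d$ steps we reach $\pi(\add\N)$. The dual statement holds as well.

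$\bullet$~\emph{Step 4: the exact category.} Write $\T/\D$ as the stable category of a Frobenius category $\mathcal F$. Let $\B$ and $\M$ be the preimages in $\mathcal F$ of $\E$ and $\pi(\add\N)$. Then $\B$ is closed under extensions in $\mathcal F$, so it is an exact category. By Step 2, $\B/[\M]\simeq\D^{[1,d]}$ and $\M$ is closed under direct summands in $\B$. The triangles of Step 3 lift to short exact sequences of $\B$, after adding projective-injective objects of $\mathcal F$ to their middle terms. Hence $\B=\M_R^d=\M_L^d$. By Lemma \ref{lem:basic}(3), it remains to prove that $\M$ is $(d+1)$-rigid.

By \eqref{eq:ff}, $\Hom_{\T/\D}(\M,\M[i])=0$ for $1\le i\le d$. So it suffices to show that the natural map
$$\Ext^i_\B(M,X)\to\Hom_{\T/\D}(M,X[i])$$
is injective for $M\in\M$, $X\in\B$ and $1\le i\le d$. This is clear for $i=1$. Let $i\geq2$ and let $\xi$ be in the kernel. Like any Yoneda extension, $\xi$ is killed by some inflation $X\to Y$. Composing with a further inflation, we may assume $Y\in\M$. Then $\xi$ comes from some $\eta\in\Ext^{i-1}_\B(M,Y/X)$. Since $\Hom_{\T/\D}(M,Y[i-1])=0$, the image of $\eta$ in $\Hom_{\T/\D}(M,(Y/X)[i-1])$ vanishes. By induction $\eta=0$, and so $\xi=0$.
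\end{proof}

\subsection{Realization of all extended hearts}

\begin{thm}\label{thm:real}
Let $\D_0$ be an algebraic triangulated category with a bounded t-structure. There is an exact category $\B$ with a $(d+1)$-cluster tilting subcategory $\M$ such that $\B/[\M]\simeq\D_0^{[1,d]}$.
\end{thm}

Let $\A$ be the heart of $\D_0$. In the situation of Proposition \ref{prop:crit}, $\Hom(\A,\A[i])$ vanishes for $i>m$, so we cannot expect to take $\D=\D_0$. We will adjoin a formal resolution to each object of $\A$, and then kill all unwanted morphisms without changing the extended heart. The morphisms are killed by freely adjoining homotopies, as in \cite{Dr}.

We need two auxiliary notions. The first deals with torsion. Say that a complex of abelian groups \emph{lies in degrees $\geq a$} if its cohomology does. Let $\mathsf F$ be the class of complexes which lie in degrees $\geq0$ and have free $H^0$. It is closed under extensions, since subgroups of free abelian groups are free.

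\begin{lem}\label{lem:tensor}
Let $Y$ and $W$ be complexes of free abelian groups, with $Y$ lying in degrees $\geq a$.
\begin{enumerate}
\item If $W$ lies in degrees $\geq b$, then $Y\otimes W$ lies in degrees $\geq a+b-1$.
\item If $W\in\mathsf F$, then $Y\otimes W$ lies in degrees $\geq a$, and $H^a(Y\otimes W)$ embeds, naturally in $Y$, in a direct sum of copies of $H^aY$. In particular, $Y\otimes W\in\mathsf F$ if $Y,W\in\mathsf F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from the K\"unneth formula. In (2), $W$ is homotopy equivalent to the sum of two-term free resolutions of its cohomology groups. As $H^0W$ is free, we may assume $W^i=0$ for $i<0$. Replacing $Y$ by $\tau^{\geq a}Y$ does not change the cohomology of $Y\otimes W$. The bound follows, and so does the inclusion $H^a(Y\otimes W)\subseteq H^aY\otimes W^0$.
\end{proof}

The second notion, a variant of strict pro-representability, will produce the subobjects $A'$ in (R2). An additive functor $F$ from $\A$ to abelian groups \emph{has supports} if, for every $x\in F(A)$, there is a smallest subobject $A'\subseteq A$ such that $x$ vanishes in $F(A/A')$. We call $A'$ the \emph{support} of $x$. For example, $\Hom_\A(B,-)$ has supports, given by images.

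\begin{lem}\label{lem:supp}
If $0\to F\to F'\to F''$ is exact and $F$, $F''$ have supports, then $F'$ has supports. Functors having supports are closed under subfunctors, directed unions and direct sums.
\end{lem}

\begin{proof}
Let $x\in F'(A)$, and let $A''$ be the support of its image in $F''(A)$. The image of $x$ in $F'(A/A'')$ lies in $F(A/A'')$; let $A'/A''$ be its support. Then $x$ vanishes in $F'(A/A')$. If $x$ vanishes in $F'(A/C)$, then $A''\subseteq C$, and therefore $A'\subseteq C$. Subfunctors and directed unions are immediate, and direct sums follow.
\end{proof}

In the rest of this subsection, dg categories are small, and their morphism complexes consist of free abelian groups. Using a semi-free resolution \cite{Dr}, we write $\D_0=H^0\sD$ for such a pretriangulated dg category $\sD$.

Consider a pretriangulated dg category $\sC$, together with a dg functor $\sD\to\sC$ and a subcategory $\N\subseteq H^0\sC$. We omit the functor from the notation, and write $\Hom$ for morphisms in $H^0\sC$. We call $(\sC,\N)$ \emph{admissible} if, for $A,B\in\A$ and $N,N'\in\N$:
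\begin{itemize}
\item[(A1)] the cone of $\sD(A,B)\to\sC(A,B)$ lies in degrees $\geq m-1$;
\item[(A2)] $\sC(N,N')\in\mathsf F$;
\item[(A3)] $\sC(N,A)$ lies in degrees $\geq0$, and $H^0\sC(N,-)$ has supports on $\A$;
\item[(A4)] $\sC(A,N)$ lies in degrees $\geq m$, and $H^m\sC(-,N)$ has supports on $\A^{\mathrm{op}}$.
\end{itemize}
These conditions are self-dual in the same sense as before. By (A1), the groups $\Hom(A,B[i])$ are the same in $\D_0$ and in $H^0\sC$ for $i\le d$. In particular, $\A$ is a full extension closed subcategory of $H^0\sC$.

\begin{lem}\label{lem:start}
There is an admissible pair $(\sC_0,\N)$ with $\A\subseteq\thick\N$.
\end{lem}

\begin{proof}
Enlarge $\sD$ by objects $N_{A,i}$, for $A\in\A$ and $0\le i\le m-1$, as follows. The endomorphism complex of $N_{A,i}$ is $\ZZ$. For $i\geq1$, the complex of morphisms $N_{A,i}\to N_{A,i-1}$ is $\ZZ$, in degree $0$. For $X\in\sD$, the complex of morphisms $N_{A,0}\to X$ is $\sD(A,X)$, with its natural action of $\sD$. All other new morphism complexes are zero. Let $\sC_0$ be the pretriangulated hull, formed by twisted complexes. It contains the complex
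$$N_{A,m}=(N_{A,m-1}\to\cdots\to N_{A,0}\to A)$$
whose arrows are the canonical generators, with $N_{A,m-1}$ in degree $0$ and $A$ in degree $m$. Let $\N$ consist of the finite direct sums of the objects $N_{A,i}$ with $0\le i\le m$. Then $\A\subseteq\thick\N$, and (A1) holds because $\sD$ is full in $\sC_0$.

For $X\in\sD$, the complex $\sC_0(N_{A,i},X)$ is $\sD(A,X)$ if $i=0$, and has no cohomology otherwise. The complex $\sC_0(X,N_{A,i})$ is $\sD(X,A)[-m]$ if $i=m$, and is zero otherwise. This gives (A3) and (A4).

The complex $\sC_0(N_{A,0},N_{B,m})$ is $\sD(A,B)[-m]$ if $A\neq B$, and is an extension of $\ZZ[1-m]$ by $\sD(A,A)[-m]$ if $A=B$. So it lies in degrees $\geq m-1$. For $(i,j)\neq(0,m)$, cancelling the isomorphisms $\ZZ\to\ZZ$ shows that $\sC_0(N_{A,i},N_{B,j})$ is quasi-isomorphic to $\ZZ$ if $A=B$ and $j\in\{i,i-1\}$, and to $0$ otherwise. (For $i=j=m$, filter the target by its terms.) This gives (A2).
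\end{proof}

Let $(\sC,\N)$ be admissible. For $N\in\N$ and $A\in\A$, call a morphism $p:N\to A$ \emph{epic} if $\Hom(A,B)\to\Hom(N,B)$ is injective for every $B\in\A$. Any $f:N\to A$ factors through its support $A'$, and the resulting $p:N\to A'$ is epic. Indeed, $\Hom(N,-)$ is left exact on $\A$ by (A3). So if $v:A'\to B$ satisfies $vp=0$, then $f$ factors through $\ker v$, which forces $\ker v=A'$. \emph{Monic} morphisms $A[-m]\to N$ are defined dually.

Let $\U$ be the set formed by the objects of $\A$ and the cocones of epic morphisms. Let $\V$ be the set formed by the objects of $\A[-m]$ and the cones of monic morphisms. Both contain $\N$, as one sees by taking $A=0$.

\begin{lem}\label{lem:UV}
Let $U\in\U$ and $V\in\V$. Then $\sC(U,V)\in\mathsf F$. Moreover, \textup{(A3)} holds with $U$ in place of $N$, and \textup{(A4)} holds with $V$ in place of $N$.
\end{lem}

\begin{proof}
The object $U$ lies in $\A$ or in $\A[-1]*\N$, and $V$ lies in $\A[-m]$ or in $\N*\A[1-m]$. So $\sC(U,V)$ is an iterated extension of complexes $\sC(N,N')$ and of complexes lying in degrees $\geq m-2\geq1$. Hence it belongs to $\mathsf F$.

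By duality, it remains to prove (A3) for $U$. This is clear if $U\in\A$. Otherwise, there is a triangle $U\xrightarrow{u}N\xrightarrow{p}A\to U[1]$ with $p$ epic. Its long exact sequence shows that $\sC(U,B)$ lies in degrees $\geq0$ for $B\in\A$. In particular, $\Hom(U,-)$ is left exact on $\A$.

Let $x:U\to B$. The composite $A\to U[1]\to B[1]$ defines a short exact sequence $0\to B\xrightarrow{i}G\xrightarrow{q}A\to0$ in $\A$, and there is $g:N\to G$ with $gu=ix$ and $qg=p$. Let $G'$ be the support of $g$. We claim that $B\cap G'$ is the support of $x$.

The morphism $ix$ vanishes in $G/G'$, and $B/(B\cap G')$ embeds in $G/G'$. So $x$ vanishes in $B/(B\cap G')$. Conversely, suppose that $x$ vanishes in $B/C$. Then the morphism $N\to G/C$ induced by $g$ equals $sp$ for some $s:A\to G/C$. Since $p$ is epic, $s$ is a section of $G/C\to A$. As $g$ vanishes in the cokernel of $s$, the image of $G'$ in $G/C$ is contained in $s(A)$, which meets $B/C$ trivially. Hence $B\cap G'\subseteq C$.
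\end{proof}

\begin{lem}\label{lem:kill}
Let $(\sC,\N)$ be admissible. Then $\sC$ is a (non-full) dg subcategory of some $\sC'$ such that:
\begin{enumerate}
\item $\sC'$ is admissible for the same objects $\N$;
\item epic morphisms remain epic, and monic morphisms remain monic;
\item $H^i\sC(V,U)\to H^i\sC'(V,U)$ is zero for $V\in\V$, $U\in\U$ and $i\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
For all $V\in\V$, $U\in\U$ and every cocycle $z\in\sC(V,U)$ of degree $i\geq1$, freely adjoin a morphism $h_z:V\to U$ of degree $i-1$ with differential $z$. Let $\sC'$ be the pretriangulated hull of the result. Then (3) holds.

For $X,Y\in\sC$, filter $\sC'(X,Y)$ by the number of letters $h_z$. This is an exhaustive filtration $\sC(X,Y)=F_0\subseteq F_1\subseteq\cdots$ by dg $\sC$-bimodules. For $r\geq1$, the quotient $F_r/F_{r-1}$ is a direct sum of complexes
\begin{equation}\label{eq:words}
\sC(U_r,Y)\otimes W\otimes\sC(X,V_1),
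\end{equation}
where
$$W=\sC(U_{r-1},V_r)\otimes\cdots\otimes\sC(U_1,V_2)\otimes\ZZ[-e]$$
with $U_j\in\U$, $V_j\in\V$ and $e\geq0$. By Lemmas \ref{lem:tensor} and \ref{lem:UV}, $W\in\mathsf F$. The same lemmas and Lemma \ref{lem:supp} show that the complex \eqref{eq:words}
\begin{itemize}
\item lies in degrees $\geq m-1$ if $X,Y\in\A$;
\item belongs to $\mathsf F$ if $X,Y\in\N$;
\item lies in degrees $\geq0$ if $X\in\N$ and $Y\in\A$, and its $H^0$ has supports as a functor of $Y$;
\item lies in degrees $\geq m$ if $X\in\A$ and $Y\in\N$, and its $H^m$ has supports as a functor of $X$.
\end{itemize}
The first case gives (A1). In each of the other cases, let $a\in\{0,m\}$ be the lower bound. Then every $F_r$ lies in degrees $\geq a$, and there are exact sequences
$$0\to H^aF_{r-1}\to H^aF_r\to H^a(F_r/F_{r-1}).$$
The group $H^a\sC'(X,Y)$ is the union of the $H^aF_r$. In the second case, the successive quotients are free, so the union is free and (A2) holds. In the last two cases, Lemma \ref{lem:supp} gives (A3) and (A4). Finally, (2) follows from the injectivity of $H^aF_0\to H^a\sC'(X,Y)$.
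\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Start with Lemma \ref{lem:start} and iterate Lemma \ref{lem:kill} to get a chain $\sC_0\subseteq\sC_1\subseteq\cdots$. By Lemma \ref{lem:kill}(2), the corresponding sets $\U_j$ and $\V_j$ increase with $j$. The union $\sC_\infty$ is pretriangulated. Let $\T=\thick\N\subseteq H^0\sC_\infty$; it contains $\A$. Every cocycle of $\sC_\infty$ is defined at a finite stage, so
\begin{equation}\label{eq:killed}
\Hom_\T(V,U[i])=0\qquad(V\in\V_j,\ U\in\U_j,\ i\geq1).
\end{equation}
The degree bounds in (A1), (A3) and (A4) also pass to the union. Together with \eqref{eq:killed}, they give \eqref{eq:silt} and (R1).

A morphism $N\to A$ of $\T$ is defined at some stage $j$. There it factors as an epic morphism $p:N\to A'$ followed by a monomorphism of $\A$. The cocone $U$ of $p$ satisfies $\Hom_\T(\N,U[1])=0$ by \eqref{eq:killed}. So $p$ is a right $\N$-approximation in $\T$. This proves (R2), and (R3) is dual.

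Let $\Phi:\D_0\to\T$ be the induced triangle functor. By (A1), the essential image of $\A$ satisfies \eqref{eq:bbd}. It is therefore the heart of a bounded t-structure on a triangulated subcategory $\D\subseteq\T$. For $X,Y\in\D_0^{[1,d]}$, d\'evissage shows that the cone of $\sD(X,Y)\to\sC_\infty(X,Y)$ lies in degrees $\geq(m-1)-(d-1)=2$. So $\Phi$ is bijective on $\Hom(X,Y)$ and on $\Hom(X,Y[1])$. Hence $\Phi:\D_0^{[1,d]}\to\D^{[1,d]}$ is fully faithful, and its essential image is closed under extensions. This image contains $\A[-1],\dots,\A[-d]$, so the functor is an equivalence. We conclude by Proposition \ref{prop:crit}.
\end{proof}

Taking $d=1$ and for $\D_0$ a bounded derived category, we obtain:

\begin{cor}\label{cor:ab}
Every essentially small abelian category is equivalent to the quotient of an exact category by a $2$-cluster tilting subcategory.
\end{cor}

\section{Examples}

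In this section, $d=1$ and $m=3$. We consider module categories of artinian rings, and ask whether $\B$ can be chosen with enough projectives and injectives.

For finite dimensional algebras the answer is positive. Compare Ladkani's theorem \cite{La}, which over an algebraically closed field realizes every such algebra as the endomorphism algebra of an $n$-cluster tilting object in a triangulated category, provided that $n>2$.

\begin{prop}\label{prop:fd}
Let $\Lambda$ be a finite dimensional algebra over a field $k$. There is an exact category $\B$ with enough projectives and injectives, and a $2$-cluster tilting subcategory $\M$, such that $\B/[\M]\simeq\mod\Lambda$.
\end{prop}

\begin{proof}
Write $\Lambda=k\langle x_1,\dots,x_r\rangle/(\rho_1,\dots,\rho_s)$. Let $\Gamma$ be the dg algebra freely generated by the $x_i$ in degree $0$ and by elements $y_j$ in degree $-1$, the differential of $y_j$ being $\rho_j$. Then $H^0\Gamma=\Lambda$. The kernel of the multiplication $\Gamma\otimes_k\Gamma\to\Gamma$ is the free graded bimodule on the elements $v\otimes1-1\otimes v$, where $v$ runs through the generators. Hence every dg module $Y$ lies in
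$$(Y\otimes_k\Gamma)*(Y\otimes_k\Gamma)^r[1]*(Y\otimes_k\Gamma)^s[2].$$
Put $D=\Hom_k(-,k)$. It follows that $\Hom(D\Gamma,\Gamma[i])=0$ for $i>2$, and that $\mod\Lambda\subseteq\thick\Gamma$. Dualizing the same inclusion for left modules gives $\mod\Lambda\subseteq\thick D\Gamma$.

We work in the derived category of morphisms $(Y\to Z)$ of dg $\Gamma$-modules. Put
$$P=(0\to\Gamma),\qquad Q=(D\Gamma[-3]\to0).$$
Let $\N$ consist of the objects $P^a\oplus Q^b$, and let $\T=\thick\N$. Let $\D$ consist of the objects $(Y\xrightarrow{1}Y)$, where $Y$ has finite dimensional total cohomology. Then $\D\subseteq\T$, and $\D$ has a bounded t-structure with heart $\mod\Lambda$. For $A\in\mod\Lambda$, we have
\begin{align*}
\Hom(P,P[i])&=H^i\Gamma,&\Hom(Q,Q[i])&=DDH^i\Gamma,\\
\Hom(P,Q[i])&=0,&\Hom(Q,P[i])&=\Hom(D\Gamma,\Gamma[i+2]),\\
\Hom(P,A[i])&=H^iA,&\Hom(Q,A[i])&=0,\\
\Hom(A,P[i])&=0,&\Hom(A,Q[i])&=DH^{3-i}A.
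\end{align*}
This gives \eqref{eq:silt} and (R1). For $N=P^a\oplus Q^b$, morphisms $N\to A$ and $A\to N[3]$ are module maps $\Lambda^a\to A$ and $A\to(D\Lambda)^b$. Since $\End P\simeq\End_\Lambda(\Lambda)$ and $\End Q\simeq\End_\Lambda(D\Lambda)$, the factorizations through their images give (R2) and (R3).

Let $\B$ and $\M$ be constructed as in the proof of Proposition \ref{prop:crit}. For $X\in\E$, \eqref{eq:ff} and \eqref{eq:tri} give $\Hom(\pi Q,X[1])=\Hom(Q,X''[1])=0$. So objects of $\B$ lying over sums of copies of $\pi Q$ are projective.

The cocone $U$ of the canonical morphism $P\to\Lambda$ lies in $\T_{\le0}$ and satisfies $\Hom(P,U)=0$. Hence it has a right $\N$-approximation of the form $Q^b\to U$, with cocone $U_1\in\T_{\le0}$. As $\pi U\simeq\pi P$, we get a triangle $\pi U_1\to\pi Q^b\to\pi P\to\pi U_1[1]$, and $\pi U_1\in\E$ as in Step 3. So every object lying over $\pi\N$ admits a deflation from a projective. By Step 3, the same holds for every object of $\B$. The dual argument, applied to $D\Lambda[-3]\to Q$, gives enough injectives.
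\end{proof}

For general artinian rings the answer is negative. Consider the field $K=\QQ(s_{ij},t_{ij}\mid1\le i\le4,\ j\geq1)$ and its Hochschild $2$-cocycles
$$\omega_i(a,b)=\sum_{j\geq1}\frac{\partial a}{\partial s_{ij}}\frac{\partial b}{\partial t_{ij}}\qquad(1\le i\le4).$$
Let $\Lambda=K\oplus K^4$, with product
$$(a,u)(b,v)=\bigl(ab,\ av+bu+(\omega_i(a,b))_i\bigr).$$
This is a local artinian ring whose radical $J=K^4$ has square zero. Its simple module $S$ has endomorphism ring $K$, and $\Ext^1_\Lambda(S,S)=\Hom_\Lambda(J,S)$ is a central $K$-bimodule of dimension $4$. So the injective envelope of $S$ has length $5$, and the abelian category $\mod\Lambda$ has enough projectives and injectives.

\begin{lem}\label{lem:indep}
Let $H$ be a $K$-bimodule, finite dimensional on the left, and let $w_1,\dots,w_4\in H$ commute with $K$. If $\sum_i\omega_iw_i$ is a Hochschild coboundary, then all $w_i$ vanish.
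\end{lem}

\begin{proof}
Write $\sum_i\omega_i(a,b)w_i=a\psi(b)-\psi(ab)+\psi(a)b$. Let $T_a$ be the left $K$-linear map $h\mapsto ah-ha$. Antisymmetrizing gives
$$\delta_{jl}\,w_i=T_{s_{ij}}\psi(t_{il})-T_{t_{il}}\psi(s_{ij}).$$
Fix $i$. The finitely supported sequences $(c_j)$ in $K$ with $\sum_jc_jT_{s_{ij}}=0$ form a subspace of finite codimension. So do the sequences $(c'_l)$ with $\sum_lc'_lT_{t_{il}}=0$. Two such subspaces cannot be orthogonal, so we can choose the sequences with $\sum_jc_jc'_j\neq0$. Multiplying the equation by $c_jc'_l$ and summing gives $w_i=0$.
\end{proof}

\begin{prop}\label{prop:counter}
For this ring $\Lambda$, if $\mod\Lambda\simeq\B/[\M]$ with $\M$ a $2$-cluster tilting subcategory, then $\B$ does not have enough projectives.
\end{prop}

\begin{proof}
Suppose that it does. By Theorems \ref{thm:rigid} and \ref{thm:heart}, $\mod\Lambda$ is identified with $\mod\uM\subseteq\Mod\M$, which is the heart of $\D_\M$. Thus it is closed under extensions in $\Mod\M$, and $S$ has a resolution of length $3$ by representable functors. Moreover, $S(M)=\Hom(\uM(-,M),S)$ is finite dimensional over $K$, since $\uM(-,M)$ has finite length in $\mod\uM$. Hence $H^q=\Ext^q_{\Mod\M}(S,S)$ is finite dimensional on the left over $K$, and $H^4=0$.

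Take an injective resolution $I$ of $S$ as a module over $K\otimes_\ZZ\M$. Since $K$ is flat over $\ZZ$, it is also an injective resolution in $\Mod\M$. So the dg $\QQ$-algebra $R=\End^\bullet_{\Mod\M}(I)$ contains $K$ and has cohomology $H^*$. Denote its differential by $\partial$.

Let $w\in R^q$ be a cocycle whose class commutes with $K$. Choose a $\QQ$-linear map $\varphi:K\to R^{q-1}$ with $\partial\varphi(a)=aw-wa$. Then
$$(a,b)\mapsto a\varphi(b)-\varphi(ab)+\varphi(a)b$$
defines a Hochschild class $\theta(w)\in HH^2(K,H^{q-1})$, which depends only on the class of $w$. It satisfies
$$\theta(ww')=\theta(w)w'+(-1)^qw\,\theta(w').$$
Indeed, for $ww'$ one can use the map $a\mapsto\varphi(a)w'+(-1)^qw\varphi'(a)$, and the cochains representing the two sides then differ by $(-1)^q\partial(\varphi(a)\varphi'(b))$.

Let $X_i$ be the quotient of $\Lambda$ by the three summands of $J=K^4$ other than the $i$-th. It is a non-split self-extension of $S$. Its class $x_i\in H^1$ commutes with $K$, and $\End X_i$ is the square zero extension of $K$ defined by $\omega_i$. On the other hand, $X_i$ is resolved by $I\oplus I$, with the differential twisted by a cocycle representing $x_i$. If $\varphi$ is chosen for this cocycle, the matrices $\left(\begin{smallmatrix}a&\varphi(a)\\0&a\end{smallmatrix}\right)$ give a $\QQ$-linear section of $\End X_i\to K$. Multiplying them, we find $\theta(x_i)=\pm\omega_i$.

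Now $x_1x_2x_3x_4=0$, since $H^4=0$. Applying $\theta$ and Lemma \ref{lem:indep} gives $x_2x_3x_4=0$. Applying them again gives $x_3x_4=0$. So there are $\M$-modules $0\subset Y_1\subset Y_2\subset Y$ with successive quotients $S$, such that $Y_2$ and $Y/Y_1$ are non-split extensions. Then $Y$ belongs to $\mod\Lambda$ and is uniserial of length $3$. This contradicts $J^2=0$.
\end{proof}

By Corollary \ref{cor:ab}, this category $\mod\Lambda$ is nevertheless a quotient by a $2$-cluster tilting subcategory. So exact categories without enough projectives are needed even to obtain all abelian categories with enough projectives and injectives.

\begin{thebibliography}{MNO}

\bibitem[Am]{Am} C. Amiot, \emph{Cluster categories for algebras of global dimension $2$ and quivers with potential}, Ann. Inst. Fourier \textbf{59} (2009).

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

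\bibitem[Bo]{Bo} M. Bondarko, \emph{Weight structures vs.\ t-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010).

\bibitem[B\"u]{Bu} T. B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010).

\bibitem[DL]{DL} L. Demonet, Y. Liu, \emph{Quotients of exact categories by cluster tilting subcategories as module categories}, J. Pure Appl. Algebra \textbf{217} (2013); arXiv:1208.0639.

\bibitem[Dr]{Dr} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004).

\bibitem[Guo]{Guo} L. Guo, \emph{Cluster tilting objects in generalized higher cluster categories}, J. Pure Appl. Algebra \textbf{215} (2011).

\bibitem[Gup]{Gu} E. Gupta, \emph{$d$-term silting objects, torsion classes, and cotorsion classes}, preprint (2024).

\bibitem[IY]{IY} O. Iyama, D. Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018).

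\bibitem[Ja]{Ja} G. Jasso, \emph{$n$-abelian and $n$-exact categories}, Math. Z. \textbf{283} (2016).

\bibitem[Ke]{Ke} B. Keller, \emph{On differential graded categories}, International Congress of Mathematicians, Vol. II (2006).

\bibitem[KZ]{KZ} S. Koenig, B. Zhu, \emph{From triangulated categories to abelian categories: cluster tilting in a general framework}, Math. Z. \textbf{258} (2008).

\bibitem[Kv1]{Kv1} S. Kvamme, \emph{Axiomatizing subcategories of abelian categories}, J. Pure Appl. Algebra \textbf{226} (2022).

\bibitem[Kv2]{Kv2} S. Kvamme, \emph{Higher extension closure and $d$-exact categories}, arXiv:2502.21064.

\bibitem[La]{La} S. Ladkani, \emph{Finite-dimensional algebras are $(m>2)$-Calabi-Yau-tilted}, arXiv:1603.09709.

\bibitem[LC]{LC} J. Le, X.-W. Chen, \emph{Karoubianness of a triangulated category}, J. Algebra \textbf{310} (2007).

\bibitem[LN]{LN} Y. Liu, H. Nakaoka, \emph{Hearts of twin cotorsion pairs on extriangulated categories}, J. Algebra \textbf{528} (2019).

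\bibitem[Mo]{Mo} N. Mochizuki, \emph{Extended module categories in higher cluster tilting theory}, arXiv:2605.24607.

\bibitem[MNO]{MNO} N. Mochizuki, H. Nakaoka, Y. Ogawa, \emph{Extended heart construction (I): the heart of $n$-cotorsion pairs on triangulated categories}, arXiv:2608.03212.

\bibitem[Ne]{Ne} A. Neeman, \emph{A counterexample to vanishing conjectures for negative $K$-theory}, Invent. Math. \textbf{225} (2021).

\bibitem[Pl]{Pl} M. Plogmann, \emph{Complicial simple-minded collections}, arXiv:2603.03122.

\bibitem[Wu]{Wu} Y. Wu, \emph{Relative cluster categories and Higgs categories}, Adv. Math. \textbf{424} (2023).

\bibitem[ZhZ]{ZhZ} Y. Zhang, P. Zhou, \emph{Higher orthogonality and truncation in canonical pretriangulated quotients}, arXiv:2609.34289.

\bibitem[ZZ]{ZZ} P. Zhou, B. Zhu, \emph{Cluster-tilting subcategories in extriangulated categories}, Theory Appl. Categ. \textbf{34} (2019).

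\end{thebibliography}

\end{document}
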